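# The equivariant Weyl law at all growth rates. Uniform spectral asymptotics for invariant Schrödinger operators on compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact Lie group $G$ act isometrically on a closed manifold $M$, with arbitrary singular orbits, and let $d=\dim M/G$. We prove a Weyl law for invariant Schrödinger operators that holds in all isotypic components at once, with one constant and with no regularity assumption on the energy or the momentum. Its leading term is built from the Laplacians of the orbits. The relative remainder is $O(h)$ for $d\ge4$, which is optimal. It is $O(h\log h^{-1})$ for $d=3$, and $O(h^{d/2-\delta})$ for $d\le2$ and every $\delta>0$. As a consequence, the critical growth rate predicted by Küster and Ramacher equals $1$. The main tool is a Weyl law in operator norm, with optimal remainder, for the restriction of the spectral function to a submanifold.

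**Contents.** 1. Introduction. 2. Background. 3. A Weyl law for restrictions. 4. An equivariant trace formula in tubes. 5. A uniform equivariant Weyl law. Appendix A.

## 1. Introduction

### 1.1. Problem and setup

Let $M$ be a closed connected Riemannian manifold on which a compact Lie group $G$ acts by isometries. Consider
$$P(h)=-h^2\Delta+V,\qquad 0<h\le1,$$
with a smooth real $G$-invariant potential $V$. This operator preserves each summand of the Peter–Weyl decomposition $L^2(M)=\bigoplus_{\chi\in\widehat G}L^2_\chi(M)$. Let $T_\chi$ be the projection onto $L^2_\chi(M)$, and let $\{u_j\}$ be a compatible orthonormal eigenbasis with eigenvalues $E_j$. For an invariant $\phi\in C^\infty(M)$ put
$$N_\chi(E,h;\phi)=\sum_{E_j\le E,\ u_j\in L^2_\chi(M)}\int_M\phi\,|u_j|^2 .$$
We omit $\phi$ when $\phi=1$. The problem is to describe these functions, which record how the spectrum is shared among the representations of $G$.

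Fix an Ad-invariant inner product on $\mathfrak g$, and let $|\chi|^2$ be the Casimir eigenvalue of $\chi$. For fixed $\chi$, the asymptotics of $N_\chi$ are governed by the zero level of the momentum map. Küster and Ramacher [KR1] showed that the same leading term persists on average over growing families such as $\{|\chi|\le h^{-\vartheta}\}$. They need the growth rate $\vartheta$ to be below $1/(2\kappa+3)$, where $\kappa$ is the dimension of the principal orbits. They predicted a critical growth rate at which the behaviour changes qualitatively, and asked for a conceptual description of growing families.

If $\kappa>0$, a typical eigenfunction of bounded energy has $|\chi|\asymp h^{-1}$, far outside that range. We give a single formula that is valid for every $\chi$.

Let $H$ be a principal isotropy group and $\widetilde M=M_{\rm reg}/G$ the manifold of principal orbits, with its Riemannian measure $dx$. We assume $d=\dim\widetilde M\ge1$. Write $Y_x$ for the orbit over $x\in\widetilde M$, with the metric induced from $M$. The space $L^2_\chi(Y_x)$ has dimension
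$$D_\chi=d_\chi\,[\pi_\chi|_H:\mathbb 1],\qquad d_\chi=\dim\pi_\chi .$$
Let $\Omega_\chi(x)$ be the restriction of $-\Delta_{Y_x}$ to this space. Finally, $v_d$ denotes $(2\pi)^{-d}$ times the volume of the unit ball in $\mathbb R^d$.

### 1.2. Results

We say that $M/G$ *has boundary* if it contains an orbit type stratum of codimension one. Fix $\delta>0$ and put
$$R(\lambda)=\begin{cases}\lambda^{d-1}&\text{if } d\ge4,\text{ or if } d=3\text{ and }M/G\text{ has no boundary},\\ \lambda^2\log(1+\lambda)&\text{if } d=3\text{ and }M/G\text{ has boundary},\\ \lambda^{d/2+\delta}&\text{if } d\le2 .\end{cases}$$

**Theorem 1.1 (Uniform equivariant Weyl law).** *Given $\phi$ and $E_0$, there is a constant $C$ such that for all $\chi\in\widehat G$, all $0<h\le1$ and all $E\le E_0$,*
$$\Big|N_\chi(E,h;\phi)-\frac{v_d}{h^d}\int_{\widetilde M}\phi(x)\operatorname{tr}\big(E-V(x)-h^2\Omega_\chi(x)\big)_+^{d/2}dx\Big|\le C\,D_\chi\,R(h^{-1}).$$

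The natural size of the leading term is $D_\chi h^{-d}$, so the remainder depends on $\chi$ in exactly the same way. The energy may be critical, and $h\chi$ may approach any wall or singular value of the momentum map.

The order $h^{1-d}$ cannot be lowered. For a linear action on a round sphere with $V=0$, the eigenvalues below $E_0$ take only $O(h^{-1})$ distinct values. Hence $N_\chi$ has jumps of order $h^{1-d}$, while the leading term is continuous in $E$.

**Example.** Let $SO(2)$ rotate $S^2$, with $V=0$ and $\lambda=\sqrt E/h$. For the character $e^{ik\varphi}$ the leading term is
$$\frac1\pi\int_0^\pi\big(\lambda^2-k^2/\sin^2\theta\big)_+^{1/2}d\theta=(\lambda-|k|)_+ .$$
This counts the spherical harmonics $Y_{l,k}$ with $l(l+1)\le\lambda^2$ up to $O(1)$, for all $k$. The zero level of the momentum map accounts only for the term $\lambda$.

In general the zero level gives $D_\chi N^0(E,h)$, where $N^0(E,h)=v_dh^{-d}\int_{\widetilde M}(E-V)_+^{d/2}dx$.

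**Theorem 1.2 (The critical growth rate equals 1).** *Let $E>\min V$, let $h\to0$ along a sequence, and let $\chi=\chi_h$ satisfy $D_\chi\ne0$. Then*
$$\frac{N_\chi(E,h)}{D_\chi N^0(E,h)}\to1\quad\Longleftrightarrow\quad h|\chi|\to0 .$$
*There is a constant $C$ such that $N_\chi(E,h)=0$ whenever $h|\chi|>C$. If $d\ge2$, then uniformly in $\chi$,*
$$N_\chi(E,h)=D_\chi\Big(N^0(E,h)+O\big(|\chi|h^{1-d}+R(h^{-1})\big)\Big).$$

For $d\ge2$, subtraction gives asymptotics in the shrinking windows $[E,E+h^\alpha]$ for each single $\chi$ with $|\chi|\le h^{-\vartheta}$, provided $\vartheta+\alpha<1$. Corollary 5.2 extends equivariant quantum ergodicity to all $|\chi|=o(h^{-1})$.

Both theorems come from a statement in which no group appears. If $K$ is an operator with smooth kernel and $Y$ is a submanifold, let $K|_Y$ be the operator on $L^2(Y)$ whose kernel is the restriction to $Y\times Y$.

**Theorem 1.3 (Weyl law in operator norm).** *Let $X$ be a complete manifold of bounded geometry and dimension at least two. Let $\Pi_\lambda$ be the spectral projection of $\sqrt{-\Delta}$ onto $[0,\lambda]$, and let $Y\subset X$ be a closed compact submanifold of codimension $d\ge1$. Then for $\lambda\ge1$,*
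$$\big\|\,\Pi_\lambda|_Y-v_d(\lambda^2+\Delta_Y)_+^{d/2}\big\|_{L^2(Y)\to L^2(Y)}\le C\big(\lambda^{d-1}+\lambda^{2d/3}\big).$$
*The remainder is optimal for every $d$.*

When $Y$ is a point, this is Hörmander's local Weyl law [H1]. Testing against a fixed function gives a Kuznecov formula as in [Ze]; here the error is uniform over the unit ball of $L^2(Y)$.

We apply Theorem 1.3 to the orbits. Since $T_\chi$ has rank $D_\chi$ on each principal orbit, an estimate in operator norm controls all representations at once. No character is ever differentiated, and no resolution of singularities is needed. The remaining work is to follow the constants as the orbits degenerate and, for $d\le2$, to exploit cancellation between nearby orbits.

### 1.3. Previously known results and outlook

For fixed $\chi$ the leading term is due to Donnelly [Do] and Brüning–Heintze [BH]. For singular actions, Ramacher [R1] obtained the remainder $O_\chi(\lambda^{d-1}(\log\lambda)^\Lambda)$, where $\Lambda$ is the maximal length of a chain of isotropy types. Pointwise versions are in [R2]. In [KR1] the relative remainder is never better than $h^{1/(2\kappa+4)}$.

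Representations of size $h^{-1}$ have been studied for free or regular actions, mostly along rays of weights; see [ST, GU] and, on principal bundles, [CL]. For scalar Schrödinger operators, sharp remainders at critical energies are part of Ivrii's theory [Iv]. We know of no earlier Weyl law for singular actions that covers all representations.

Several of our tools come from earlier work.

- Proposition 3.1(i) follows the proof of the restriction estimates of Burq, Gérard and Tzvetkov [BGT]. Sums of Fourier coefficients of restricted eigenfunctions are studied in [WXZ].
- Working at a scale given by the distance to the singular set follows Seeley [Se] and Ivrii [Iv]. Lemma 2.2 is in the spirit of Lytchak–Thorbergsson [LT].
- Section 4 combines a commutator sum rule with differentiation in a semiclassical parameter, as in Harrell–Stubbe [HS] and Stubbe [St].
- Encoding $h^{-1}$ as a weight of an auxiliary group is a device from [ST, GU].

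We do not know whether the logarithm for $d=3$ or the loss $\delta$ for $d=2$ can be removed. We do not claim that the exponent for $d=1$ is optimal. For one fixed $\chi$ and $d\le2$, the remainder in [R1] is smaller than ours. Pseudodifferential observables are treated here only to leading order.

## 2. Background

### 2.1. Scales

Let $X$ be a complete Riemannian manifold of dimension $n\ge2$, with distance $\rho$. Let $A=-\Delta+q\ge0$ with $q$ real, and let $\Pi_\lambda=\mathbb 1_{[0,\lambda]}(\sqrt A)$. We assume *bounded geometry*: the injectivity radius is bounded below, and the curvature and $q$ are bounded together with all covariant derivatives.

Constants $c,C$ depend only on these bounds and on those in the next definition. They never depend on $\lambda$, $r$, $\chi$ or the volume of $Y$. We write $\langle u\rangle=(1+u^2)^{1/2}$.

**Definition 2.1.** Let $0<r\le\tilde r\le1$. A map $\Theta:B(y,cr)\to\mathbb R^l$ is a *submersion at scale $r$* if $d\Theta\,d\Theta^*\ge c$ and $|\nabla^k\Theta|\le C_kr^{1-k}$ for all $k\ge1$. Let $Y$ be a compact submanifold of codimension $d$.

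- $Y$ is *regular at scale $r$* if, for each $y\in Y$, the set $Y\cap B(y,cr)$ is a level set of such a map with $l=d$.
- $Y$ is *flanked at scale $\tilde r$* if, for each $y\in Y$, the set $Y\cap B(y,c\tilde r)$ is contained in a level set of a submersion at scale $\tilde r$ with $l=d-1$.

Multiplying lengths by $1/r$ preserves bounded geometry, replaces $\lambda$ by $\lambda r$, and makes $r=1$. By the implicit function theorem a regular $Y$ is then locally a graph with uniform bounds. In particular, it has bounded geometry and a tubular neighbourhood of fixed width.

### 2.2. Orbits near the singular set

For $y\in M$ let $N_y$ be the normal space to the orbit, and put $j(y)=d-\dim N_y^{G_y}$. This is the codimension in $M/G$ of the stratum through $y$. Set
$$\Sigma_j=\{y:j(y)\ge j\},\qquad r_j(y)=\min\big(1,\operatorname{dist}(y,\Sigma_j)\big).$$
Then $\Sigma_1=M\setminus M_{\rm reg}$, and $\Sigma_1=\Sigma_2$ exactly when $M/G$ has no boundary.

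**Lemma 2.2.** *The following hold uniformly for metrics in a compact subset of $C^\infty$.*

*(a) For $y\in M_{\rm reg}$, the orbit $Gy$ is regular at scale $r_1(y)$ and flanked at scale $r_2(y)$. The first submersion can be chosen so that its level sets are the intersections of the orbits with the ball.*

*(b) For $0<t\le1$, the set $\Sigma_j/G$ is covered by $Ct^{j-d}$ balls of radius $t$, and $\{r_j\le t\}$ has volume at most $Ct^j$ in $\widetilde M$.*

*(c) For $y\in M_{\rm reg}$, every $v\in T_y(Gy)$ is the value at $y$ of some $\xi\in\mathfrak g$ with $|\xi|\le C|v|/r_1(y)$.*

The proof is in Appendix A. By (b), $\int r_2^{-1}dx<\infty$, and for $\lambda\ge1$,
$$\int_{r_1\ge1/\lambda}(\lambda r_1)^{-a}dx\le C_a\begin{cases}\lambda^{-a},&0<a<1,\\ \lambda^{-1}\log(1+\lambda),&a=1,\\ \lambda^{-1},&a>1.\end{cases}\tag{2.1}$$

### 2.3. Traces

Let $X=M$, let $q$ be invariant, and let $K$ be a rapidly decreasing function of $A$. The projection $T_\chi$ acts orbit by orbit, so the coarea formula gives
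$$\operatorname{tr}(\phi T_\chi K)=\int_{\widetilde M}\phi(x)\operatorname{tr}\big(T_\chi K|_{Y_x}\big)dx,\qquad \big|\operatorname{tr}(T_\chi K|_{Y_x})\big|\le D_\chi\big\|K|_{Y_x}\big\|.\tag{2.2}$$

**Lemma 2.3.** *Let $\lambda\ge1$, and let $\mathcal T\subset M$ be the preimage of a ball of radius $a/\lambda$ in $M/G$. Then $\operatorname{tr}(\mathbb 1_{\mathcal T}T_\chi\Pi_\lambda)\le C_aD_\chi$.*

*Proof.* Put $t=\lambda^{-2}$, so that $\Pi_\lambda\le e\cdot e^{-tA}$. The heat kernel satisfies $0\le k_t\le Ct^{-n/2}e^{-\rho^2/5t}$. For $y\in\mathcal T$, Schur's test gives
$$\|e^{-tA}|_{Gy}\|\le\operatorname{vol}(Gy)\int_Gk_t(y,gy)\,dg .$$
Every $y'\in\mathcal T$ has a translate within $2a\sqrt t$ of $y$. Therefore
$$\int_Gk_t(y,gy)\,dg\le C_a\int_Gt^{-n/2}e^{-\rho(y,gy')^2/10t}dg .$$
Averaging over $y'\in\mathcal T$ bounds the left side by $C_a/\operatorname{vol}\mathcal T$. Now use (2.2) and $\int_{\mathcal T/G}\operatorname{vol}(Y_x)\,dx=\operatorname{vol}\mathcal T$. ∎

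### 2.4. The wave kernel

We use Hadamard's parametrix [H2, §§17.4–17.5]. For every $m$ there is a $J$ such that, for $|t|\le c$, the kernel of $\cos(t\sqrt A)$ equals
$$\sum_{j=0}^JU_j(y,y')\,K_j\big(t,\rho(y,y')\big)+R_J(t,y,y').\tag{2.3}$$
Here $K_j$ is the radial kernel of $(-\partial_\sigma)^j\cos(t\sqrt\sigma)$ at $\sigma=-\Delta_{\mathbb R^n}$. For $t\ne0$,
$$K_j=c_j|t|\,\mathsf H^{j-(n+1)/2}(t^2-\rho^2),\qquad \mathsf H^\alpha(u)=u_+^\alpha/\Gamma(\alpha+1).$$
The $U_j$ are smooth, and $U_0=1+O(\rho^2)$ depends only on the metric. The remainder $R_J$ is of class $C^m$ and supported in $\rho\le|t|$. The construction is local, so its bounds depend only on the bounded geometry.

## 3. A Weyl law for restrictions

Let $Y\subset X$ have dimension $\kappa=n-d$ and be regular at scale $r$. We compare $A$ with $A'=-\Delta$ on $Y\times\mathbb R^d$. Separation of variables shows that
$$\Pi'_\lambda|_Y=v_d(\lambda^2+\Delta_Y)_+^{d/2}.$$

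Let $0<T\le1$ and $s=\lambda T\ge1$. An even function $F$ is a *block of length $T$* if
$$\widehat F(t)=T^{-1}\big(a(t/T)e^{i\lambda t}+a(-t/T)e^{-i\lambda t}\big),$$
where $a$ lies in a fixed bounded subset of $C_c^\infty([-1,1])$ and vanishes on $[-\frac14,\frac14]$ if $s>2$.

**Proposition 3.1.** *Let $F$ be a block of length $T$. Statements (i)–(iii) hold for $T\le cr$.*

*(i) $\|F(\sqrt A)|_Y\|\le C\lambda^ds^{-d/2}$.*

*(ii) $\|F(\sqrt A)|_Y-F(\sqrt{A'})|_Y\|\le C\lambda^ds^{1-d/2}(T/r)^2$.*

*(iii) If $A^\sharp$ is another operator as in §2.1 with the same metric within distance $r$ of $Y$, then $\|F(\sqrt A)|_Y-F(\sqrt{A^\sharp})|_Y\|\le C\lambda^ds^{-1-d/2}T^2$.*

*(iv) If $Y$ is flanked at scale $\tilde r$ and $T\le c\tilde r$, then $\|F(\sqrt A)|_Y\|\le C(\lambda+r^{-1})\lambda^{d-1}s^{-(d-1)/2}$.*

*Proof. The kernel.* Put $\Phi=\rho/T$. The kernel of $F(\sqrt A)$ is supported in $\Phi\le1$, and we claim that it equals $T^{-n}$ times
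$$\sum_{j\le J}T^{2j}U_j\Big(s^{\frac{n-1}2-j}\sum_\pm e^{\pm is\Phi}b_j^\pm(\Phi)+e_j(\Phi^2)\Big)+T^2e.\tag{3.1}$$
Here the $b_j^\pm$ are bounded in $C_c^\infty([\frac1{16},1])$. The $e_j$ are $O(s^{-\infty})$ in $C^\infty$. The function $e$ and its derivatives of order at most two are $O(s^{-m+2})$.

To see this, insert (2.3) into $F(\sqrt A)=\frac1{2\pi}\int\widehat F(t)\cos(t\sqrt A)\,dt$. Integration by parts in $t$ handles $R_J$; note that $T^n\le T^2$. If $s\le2$, the $j$-th term is $T^{2j-n}U_j$ times a smooth radial function of $\Phi$, as required.

If $s>2$, the $j$-th term is $T^{2j-n}U_j$ times a combination of the integrals
$$\int_0^\infty e^{\pm isu}a(\pm u)\,u\,\mathsf H^\alpha(u^2-\Phi^2)\,du,\qquad\alpha=j-\tfrac{n+1}2 .$$
For $\Phi\le\frac18$ the integrand is smooth, and the integral is $O(s^{-\infty})$. For $\Phi\ge\frac1{16}$ write $\mathsf H^\alpha(u^2-\Phi^2)=(u+\Phi)^\alpha\mathsf H^\alpha(u-\Phi)$. The integral is then $e^{\pm is\Phi}$ times a symbol of order $-\alpha-1$ in $s$, smooth in $\Phi$. This proves (3.1).

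*Proof of (i).* Rescale so that $r=1$. Cover $Y$ by balls of radius $T$ with bounded overlap. By the support of the kernel, it suffices to bound the operator on each ball of radius $4T$.

Use normal coordinates of $Y$ there, divided by $T$, and call them $z,z'$. Let $\Phi'=\rho_Y/T$. Geodesics of $Y$ have bounded curvature in $X$, so $\rho^2-\rho_Y^2$ vanishes to fourth order on the diagonal of $Y\times Y$. Consequently, in $C^\infty$,
$$\Phi^2=\Phi'^2+O(T^2),\qquad\Phi'^2=|z-z'|^2+O(T^2).\tag{3.2}$$

The mixed Hessian of $|z-z'|$ has rank $\kappa-1$ off the diagonal. Apply Hörmander's $L^2$ estimate [So, Theorem 2.1.1] in $\kappa-1$ variables, with the last variable frozen. For small $T$, an operator with kernel $e^{is\Phi}b$, where $b$ is bounded in $C^\infty$ and supported in $\Phi\asymp1$, has norm $O(s^{-(\kappa-1)/2})$. If $\kappa=0$, such terms are absent.

The oscillating part of (3.1) thus contributes
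$$T^{-n}s^{(n-1)/2}\,T^\kappa s^{-(\kappa-1)/2}=\lambda^ds^{-d/2}.$$
By Schur's test, the other terms contribute $O(T^{-d}s^{-m+2})$, which is smaller when $m$ is large.

*Proof of (ii) and (iii).* The kernel for $A'$ has the form (3.1), with $\Phi'$ in place of $\Phi$ and the same $b_j^\pm$ and $e_j$. The terms with $j\ge1$ and the term $e$ gain a factor $T^2/s$ over the bound in (i). This already proves (iii).

In the term $j=0$, replacing $U_0$ by $1$ costs a factor $T^2$. It remains to interpolate linearly between $\Phi'$ and $\Phi$. By (3.2), the derivative along this interpolation is $sT^2$ times a kernel of the type estimated in (i). This proves (ii).

*Proof of (iv).* Rescale so that $\tilde r=1$, and cover $Y$ as before. In each ball, $Y$ is a hypersurface in a level set $\widetilde Y$ that has codimension $d-1$ and is regular at scale $1$.

Cut off the kernel smoothly at scale $T$ and restrict it to $\widetilde Y$. The proof of (i) bounds the resulting operator by $C\lambda^{d-1}s^{-(d-1)/2}$. The same holds after applying $\lambda^{-1}\nabla$ in either or both variables, since this preserves the form of the kernel. So the bound holds as a map $H^{-1}(\widetilde Y)\to H^1(\widetilde Y)$, where $\|u\|_{H^1}^2=\|u\|^2+\lambda^{-2}\|\nabla u\|^2$.

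The trace inequality in a collar of width $\min(\lambda^{-1},cr)$ gives $\|u\|_{L^2(Y)}^2\le C(\lambda+r^{-1})\|u\|^2_{H^1(\widetilde Y)}$. Composing with the restriction and its adjoint proves (iv). ∎

Fix an even $\beta\in C_c^\infty((-1,1))$ with $\beta=1$ on $[-\frac12,\frac12]$, and define $F_T$ by
$$\widehat F_T(t)=2\beta(t/T)\,\frac{\sin\lambda t}{t}.$$
Then $F_T-F_{T/2}$ is a block of length $T$, and $F_T$ itself is one when $s\le2$. Also
$$|F_T(\tau)-\mathbb 1_{[0,\lambda]}(\tau)|\le C_N\langle T(\lambda-\tau)\rangle^{-N},\qquad\tau\ge0 .$$
Put
$$w(s)=s^{-1/2}\ \ (d=1),\qquad w(s)=s^{-1}\log(1+s)\ \ (d=2),\qquad w(s)=s^{-1}\ \ (d\ge3).$$

**Lemma 3.2.** *For $T\le cr$ and large $N$,*
$$\big\|\langle T(\lambda-\sqrt A)\rangle^{-N}|_Y\big\|+\big\|(\Pi_\lambda-F_T(\sqrt A))|_Y\big\|\le C\lambda^dw(s).\tag{3.3}$$
*If $d\ge4$, $\lambda r\ge1$ and $Y$ is flanked at scale $\tilde r$, then (3.3) holds for all $T\le c\tilde r$. Moreover,*
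$$\big\|(\Pi'_\lambda-F_T(\sqrt{A'}))|_Y\big\|\le C\lambda^ds^{-\nu},\tag{3.4}$$
*where $\nu=\frac12$ for $d=1$, $\nu=1$ for $d=2,3$, and $\nu=2$ for $d\ge4$.*

*Proof.* Restriction to $Y$ preserves operator inequalities. So the second term in (3.3) is bounded by a multiple of the first.

Choose an even $\psi\ge0$ with $\psi\ge1$ on $[-1,1]$ and $\widehat\psi\in C_c^\infty((-\frac12,\frac12))$. Decompose dyadically in $t$ by means of $\beta$. This writes $\psi(T(\lambda-\tau))+\psi(T(\lambda+\tau))$ as a sum, over $T'=2^{-l}T\ge1/\lambda$, of $T'/T$ times a block of length $T'$.

By Proposition 3.1(i), the restricted spectral projection of the window $|\tau-\lambda|\le1/T$ has norm at most
$$C\lambda^ds^{-1}\sum_{2^l\le s}2^{l(1-d/2)}\le C\lambda^dw(s).$$
Apply this to the windows centred at $k/T$ for $k\ge1$, and sum with the weights $\langle k-s\rangle^{-N}$. This gives (3.3). In the flanked case use Proposition 3.1(iv) instead. The dyadic sum is then bounded, because $(d-1)/2>1$.

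For (3.4), restrict to an eigenspace $-\Delta_Y=\mu^2$. There $\Pi'_\lambda|_Y$ equals $p(\lambda)$, where $p(\tau)=v_d\operatorname{sgn}(\tau)(\tau^2-\mu^2)_+^{d/2}$. The operator $F_T(\sqrt{A'})|_Y$ equals the convolution of $p$ with $T\check\beta(T\,\cdot)$, evaluated at $\lambda$. This kernel is even and has integral one. Uniformly in $\mu$:

- $|p(\lambda+u)-p(\lambda)|\le C(\lambda|u|+u^2)^{1/2}$ if $d=1$;
- $|p'(\tau)|\le C|\tau|^{d-1}$ if $d\ge2$;
- $p'$ is locally Lipschitz, with $|p''(\tau)|\le C|\tau|^{d-2}$, if $d\ge4$.

These bounds give (3.4). ∎

**Theorem 3.3.** *Let $\lambda r\ge1$. Then*
$$\big\|\Pi_\lambda|_Y-v_d(\lambda^2+\Delta_Y)_+^{d/2}\big\|\le C\lambda^d\big((\lambda r)^{-1}+(\lambda r)^{-d/3}\big).$$
*If $d\ge4$ and $Y$ is flanked at scale $\tilde r$, the right side may be replaced by*
$$C\lambda^d\big((\lambda r)^{-4/3}+(\lambda\tilde r)^{-1}\big).$$

*Proof.* If $\lambda r$ is bounded, both operators are $O(r^{-d})$ by (3.3), and there is nothing to prove. Otherwise take $T=cr$ and decompose $F_T$ into blocks. By Proposition 3.1(i) and (ii),
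$$\big\|F_T(\sqrt A)|_Y-F_T(\sqrt{A'})|_Y\big\|\le C\lambda^d\sum_{s'\text{ dyadic},\,s'\ge1}s'^{-d/2}\min\Big(1,\frac{s'^3}{(\lambda r)^2}\Big)\le C\lambda^d(\lambda r)^{-\min(d,4)/3}.$$
Together with (3.3) and (3.4), this gives the first assertion.

For the second, choose $\widetilde T=2^lT\asymp\tilde r$ and apply (3.3) with $\widetilde T$. By Proposition 3.1(iv), the blocks that make up $F_{\widetilde T}-F_T$ contribute at most $C\lambda^d(\lambda r)^{-3/2}$ in total. ∎

*Proof of Theorem 1.3.* The estimate is the case $r=1$. The term $\lambda^{d-1}$ is attained when $Y$ is a point of $S^d$.

For the other term, let $Y$ be the unit circle in $\mathbb R^2\times\{0\}\subset\mathbb R^{d+1}$. On $e^{ik\theta}$ with $\lambda=k$, the leading term vanishes, while $\Pi_\lambda|_Y$ acts as
$$v_{d-1}\int_0^kJ_k(\tau)^2(k^2-\tau^2)^{(d-1)/2}\tau\,d\tau .$$
Since $J_k(\tau)\asymp k^{-1/3}$ for $k-k^{1/3}\le\tau\le k$, this is at least $ck^{2d/3}$. ∎

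## 4. An equivariant trace formula in tubes

Let $X=M$, let $q$ be invariant, and put
$$\mathcal E_\chi(\lambda;\phi)=\operatorname{tr}(\phi T_\chi\Pi_\lambda)-v_d\int_{\widetilde M}\phi\operatorname{tr}(\lambda^2-\Omega_\chi(x))_+^{d/2}dx .$$
For $d\le2$, the term $\lambda^{2d/3}$ dominates on a single orbit. We now show that it cancels after integration against a smooth $\phi$.

**Proposition 4.1.** *Let $0<\delta<1$, $y\in M_{\rm reg}$, $r=r_1(y)$ and $\lambda r\ge1$. Let $\phi$ be invariant and supported within distance $cr$ of $Y=Gy$, with $|\nabla^k\phi|\le C_kr^{-k}$. Then*
$$|\mathcal E_\chi(\lambda;\phi)|\le C_\delta D_\chi(\lambda r)^d\,w\big((\lambda r)^{1-\delta}\big).$$

*Proof.* Rescale so that $r=1$. By Theorem 3.3 we may assume that $\lambda$ is large. Put $T=\lambda^{-\delta}$, $s=\lambda T$ and $f(\sigma)=F_T(\sqrt\sigma)$. By (2.2), (3.3) and (3.4), it suffices to prove
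$$\operatorname{tr}(\phi T_\chi f(A))=I_0+O(D_\chi\lambda^dw(s)),\tag{4.1}$$
where
$$I_0=(2\pi)^{-d}\int_{T^*\widetilde M}\phi(x)\operatorname{tr}f\big(|\xi|^2+\Omega_\chi(x)\big)\,dx\,d\xi .$$

*Step 1: stretching the orbit space.* The submersion $\Theta$ of Lemma 2.2(a) extends to an invariant map on a tube around $Y$. The map $(x,y')\mapsto\exp_{y'}\big(\sum x_i\nabla\Theta_i(y')\big)$ identifies a tube of fixed width with $U\times Y$, where $U\subset\mathbb R^d$ is a ball. It is equivariant, and it and its inverse are bounded with all derivatives.

After conjugation by a function of $x$, the operator $A$ acts on $L^2(dx\,dy)$ as
$$\sum D_ig^{ij}(x)D_j+\Omega(x)+\text{(a bounded smooth potential)}.$$
Here $g^{ij}$ is the dual metric of $\widetilde M$, and $\Omega(x)=-\Delta_{Y_x}$. Further, $D_j=-i(\partial_j+\omega_j(x))$, with invariant vector fields $\omega_j(x)$ on $Y$. These fields have constant, hence zero, divergence, so $D_j$ is symmetric.

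Place $U$ in a flat torus $\mathbb T^d$. Compose the coefficients with a smooth map $\mathbb T^d\to U$ that is the identity on $\frac12U$. We may assume that $\phi$ is supported over $\frac14U$. On $\mathbb T^d\times Y$ define
$$A_\epsilon=\epsilon^2\sum D_ig^{ij}D_j+\Omega(x),\qquad I(\epsilon)=\epsilon^d\operatorname{tr}(\phi T_\chi f(A_\epsilon)),\qquad 0<\epsilon\le1 .$$
Up to conjugation, $A_\epsilon$ is an operator as in §2.1. In the coordinates $x/\epsilon$ it has bounded geometry uniformly in $\epsilon$. Its orbits are regular at scale $1$, and its orbit space has volume $O(\epsilon^{-d})$.

Finite propagation speed and Proposition 3.1(iii) show that $I(1)$ differs from the left side of (4.1) by $O(D_\chi\lambda^{d-2}s^{1/2})$. This is an admissible error. For fixed $\chi$ and $\lambda$, the operator $A_\epsilon$ on $L^2_\chi$ is a semiclassical matrix operator on $\mathbb T^d$. Its principal symbol is $\sum g^{ij}\xi_i\xi_j+\Omega_\chi(x)$, so $I(\epsilon)\to I_0$ as $\epsilon\to0$. It therefore remains to prove
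$$|I'(\epsilon)|\le CD_\chi\lambda^dw(s).\tag{4.2}$$

*Step 2: trace bounds.* From now on write $A$ for $A_\epsilon$, take all traces on $L^2_\chi$, and put $\operatorname{ad}S=[A,S]$. Let $u_a$ be an orthonormal eigenbasis with eigenvalues $\sigma_a$, and let $S_{ab}=\langle Su_b,u_a\rangle$. With $\mathcal N=\epsilon^{-d}D_\chi\lambda^d$, (2.2) and (3.3) give
$$\sum_a\langle T(\lambda-\sqrt{\sigma_a})\rangle^{-N}\le C\mathcal Nw(s),\qquad\sum_a(1+\sigma_a/\lambda^2)^{-N}\le C\mathcal N .$$

Let $\mathcal D^m$ consist of the operators $\sum_{|\alpha|\le m}S_\alpha(x)(\epsilon D)^\alpha$. Here $S_\alpha(x)$ is an invariant differential operator on $Y$ of order at most $m-|\alpha|$. Its coefficients are bounded with all derivatives in $x$ and $y$, uniformly in $\epsilon$. Then $A\in\mathcal D^2$, and for a fixed smooth function $\theta(x)$,
$$[\mathcal D^l,\mathcal D^m]\subset\mathcal D^{l+m-1},\qquad[\epsilon D_j,\mathcal D^m]\subset\epsilon\mathcal D^m,\qquad[\theta,\mathcal D^m]\subset\epsilon\mathcal D^{m-1}.\tag{4.3}$$

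For $S\in\mathcal D^m$, elliptic regularity gives $\|Su_a\|+\|S^*u_a\|\le C(1+\sigma_a)^{m/2}$. For $k\ge1$ we have $|f^{(k)}(\sigma)|\le C(T/\lambda)^k\langle T(\lambda-\sqrt\sigma)\rangle^{-N}$; near $\sigma=0$ this uses that $F_T$ is even. Hence
$$|\operatorname{tr}(Sf^{(k)}(A))|\le CT^k\mathcal Nw(s),\qquad S\in\mathcal D^k,\ k\ge1.\tag{4.4}$$

We also need a bound for Taylor remainders. Suppose that $|Z(\sigma,\sigma')|\le C|\sigma-\sigma'|^L\sup_{[\sigma,\sigma']}|f^{(L+k+1)}|$, that $S\in\mathcal D^m$ and $\operatorname{ad}^LS'\in\epsilon\mathcal D^{m'+L}$, and that $m+m'=k+2$. Absorb $|\sigma_a-\sigma_b|^L$ into $\operatorname{ad}^LS'$, and apply Cauchy–Schwarz in the index with the larger eigenvalue. This gives
$$\sum_{a,b}|S_{ab}S'_{ba}Z(\sigma_a,\sigma_b)|\le C\epsilon\lambda T^{L}\mathcal N .\tag{4.5}$$
The same holds with the roles of $S$ and $S'$ exchanged. Fix $L\ge2/\delta$. Then (4.5) is $O(\epsilon\mathcal Nw(s))$. We write $\equiv$ for equality modulo errors of this size.

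*Step 3: the derivative.* Put $\dot A=\epsilon\partial_\epsilon A=2\epsilon^2\sum D_ig^{ij}D_j$, and let $f[\sigma,\sigma']$ denote the divided difference. First-order perturbation theory gives
$$\epsilon\partial_\epsilon\operatorname{tr}(\phi f(A))=\sum_{a,b}\phi_{ab}\dot A_{ba}\,f[\sigma_a,\sigma_b].$$
Put $\phi_k=(-\operatorname{ad})^k\phi$. By (4.3), $\phi_k\in\epsilon\mathcal D^k$ for $k\ge1$. Taylor expansion at $\sigma_a$ and (4.5) give
$$\epsilon\partial_\epsilon\operatorname{tr}(\phi f(A))\equiv\sum_{k<L}\frac1{(k+1)!}\operatorname{tr}\big(\phi_k\dot Af^{(k+1)}(A)\big).\tag{4.6}$$

Let $\epsilon Q_j$ be a fixed smooth function on $\mathbb T^d$ that equals $x_j$ near $\operatorname{supp}\phi$. On that neighbourhood,
$$\dot A-\sum_ji\epsilon D_j\operatorname{ad}Q_j\in\epsilon\mathcal D^1 .$$
By (4.4), we may therefore replace $\phi_k\dot A$ in (4.6) by $\sum_jS_{kj}\operatorname{ad}Q_j$, where $S_{kj}=i\phi_k\epsilon D_j$. Note that $\operatorname{ad}Q_j\in\mathcal D^1$, and that $\operatorname{ad}^lQ_j\in\epsilon\mathcal D^l$ for $l\ge2$.

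*Step 4: a sum rule.* Let $g=f^{(k)}$, and let $B_l$ be the Bernoulli numbers, with $B_1=-\frac12$. The Euler–Maclaurin formula reads
$$g'(\sigma)=\sum_{l<L}\frac{B_l}{l!}(\sigma'-\sigma)^lg^{(l)}[\sigma,\sigma']+Z(\sigma,\sigma'),$$
with $Z$ as in (4.5). Since $(\operatorname{ad}Q)_{ba}=(\sigma_b-\sigma_a)Q_{ba}$, we have
$$\sum_{a,b}S_{ab}(\operatorname{ad}Q)_{ba}(\sigma_b-\sigma_a)^lg^{(l)}[\sigma_a,\sigma_b]=\operatorname{tr}\big([\operatorname{ad}^lQ,S]\,g^{(l)}(A)\big).$$
Therefore
$$\operatorname{tr}\big(S_{kj}\operatorname{ad}Q_j\,f^{(k+1)}(A)\big)\equiv\sum_{l<L}\frac{B_l}{l!}\operatorname{tr}\big([\operatorname{ad}^lQ_j,S_{kj}]\,f^{(k+l)}(A)\big).$$

If $k+l\ge1$, then $[\operatorname{ad}^lQ_j,S_{kj}]\in\epsilon\mathcal D^{k+l}$ by (4.3). By (4.4), these terms are $\equiv0$. The only remaining term has $k=l=0$, and $\sum_j[Q_j,S_{0j}]=-d\,\phi$. Thus
$$\epsilon\partial_\epsilon\operatorname{tr}(\phi f(A))+d\operatorname{tr}(\phi f(A))=O(\epsilon\mathcal Nw(s)).$$
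Multiplication by $\epsilon^{d-1}$ gives (4.2). ∎

## 5. A uniform equivariant Weyl law

**Theorem 5.1.** *Let $\dim M\ge2$, and let $A=-\Delta+q\ge0$ be invariant. Then*
$$|\mathcal E_\chi(\lambda;\phi)|\le CD_\chi R(\lambda)$$
*for all $\chi\in\widehat G$ and $\lambda\ge1$. The constant is uniform when the metric and $q$ range over compact subsets of $C^\infty$.*

*Proof.* By Lemmas 2.2(b) and 2.3, the region $\{r_1\le C/\lambda\}$ contributes $O(D_\chi\lambda^{d-1})$ to each of the two terms of $\mathcal E_\chi$.

Let $d\ge3$. On the rest of $\widetilde M$, apply (2.2) and Theorem 3.3 with $r=r_1(x)$ and $\tilde r=r_2(x)$. For $d\ge4$ we obtain
$$|\mathcal E_\chi|\le CD_\chi\lambda^{d-1}+CD_\chi\lambda^d\int_{r_1\ge1/\lambda}\big((\lambda r_1)^{-4/3}+(\lambda r_2)^{-1}\big)dx\le CD_\chi\lambda^{d-1},$$
by (2.1) and the integrability of $r_2^{-1}$. For $d=3$ the integrand is $(\lambda r_1)^{-1}$, which costs one logarithm. If $M/G$ has no boundary, then $r_1=r_2$ and there is no loss.

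Let $d\le2$. The function $r_1$ is 1-Lipschitz, and by Lemma 2.2(a) the manifold $\widetilde M$ has bounded geometry at scale $r_1$. So there is a Whitney partition of unity near $\{r_1\ge C/\lambda\}$, subordinate to balls $B(x_i,c\,r_1(x_i))$ with bounded overlap. These balls have volume $\asymp r_1(x_i)^d$.

Apply Proposition 4.1 to each piece of $\phi$, with a sufficiently small loss exponent, and sum. For $0<\delta<\frac12$ this gives
$$|\mathcal E_\chi|\le CD_\chi\lambda^{d-1}+CD_\chi\lambda^d\int_{r_1\ge1/\lambda}(\lambda r_1)^{-d/2+\delta}dx\le CD_\chi\lambda^{d/2+\delta}.\qquad∎$$

*Proof of Theorem 1.1.* Choose $C_0$ with $V+C_0\ge1$. If $E+C_0<1$, both terms in the theorem vanish. Otherwise put
$$k=\lceil h^{-1}\rceil,\qquad W=(kh)^{-2}(V+C_0),\qquad\lambda^2=h^{-2}(E+C_0).$$
Then $\lambda\ge1$ and $\lambda\asymp h^{-1}$. Since $1\le kh\le2$, the functions $W$ lie in a compact family.

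Let $G\times S^1$ act on $M\times S^1$, with the metric $g_M+W^{-1}d\theta^2$. The orbit space, its metric and its strata are those of $M/G$. Multiplication by $W^{-1/4}$ conjugates
$$A=-\Delta_{M\times S^1}-W^{1/4}\Delta_M(W^{-1/4})$$
to the nonnegative operator $-\Delta_M-W\partial_\theta^2$ on $L^2(dM\,d\theta)$.

On the isotypic component $\chi\otimes e^{ik\theta}$, the latter operator is $h^{-2}(P(h)+C_0)$. The corresponding orbit Laplacian is $\Omega_\chi(x)+h^{-2}(V(x)+C_0)$, acting on a space of dimension $D_\chi$. Theorem 5.1 for this component is the assertion. ∎

*Proof of Theorem 1.2.* Let $\xi_i$ be an orthonormal basis of $\mathfrak g$. On an orbit, $\sum|\xi_iu|^2\le C|du|^2$. By Lemma 2.2(c), also $|du|^2\le Cr_1^{-2}\sum|\xi_iu|^2$. Hence
$$c|\chi|^2\le\Omega_\chi(x)\le C|\chi|^2r_1(x)^{-2}.\tag{5.1}$$
The first inequality for $du$ also holds on $M$. It gives $P(h)\ge ch^2|\chi|^2+\min V$ on $L^2_\chi(M)$, which proves the vanishing statement.

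Put $\mu=h|\chi|$, and let $\mathcal Q$ be the leading term of Theorem 1.1 divided by $D_\chi N^0$. The lower bound in (5.1), used on an open set where $E-V\ge c$, gives $1-\mathcal Q\ge c\min(1,\mu^2)$. The upper bound and Lemma 2.2(b) give
$$1-\mathcal Q\le C\int\min(1,\mu^2/r_1^2)\,dx\le C\mu\qquad(d\ge2),$$
$$1-\mathcal Q\le C\int\min(1,\mu/r_1)\,dx\le C\mu\log(2+\mu^{-1})\qquad(d=1).$$
All assertions now follow from Theorem 1.1. ∎

We end with the application that motivated [KR1] and was carried out for small growth rates in [KR2]. Let $p=|\xi|^2+V$, and let $\mathbb J$ be the momentum map. Over $M_{\rm reg}$, the quotient $\mathbb J^{-1}(0)/G$ is $T^*\widetilde M$. We use the standard semiclassical calculus [Zw].

**Corollary 5.2 (Quantum ergodicity below the critical rate).** *Let $h\to0$, and let $\chi=\chi_h$ satisfy $D_\chi\ne0$ and $h|\chi|\to0$. Let $b\in C_c^\infty(T^*M)$ be invariant, let $I$ be a compact interval, and sum over the $u_j\in L^2_\chi(M)$ with $E_j\in I$. Then*
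$$\frac{(2\pi h)^d}{D_\chi}\sum_j\langle\operatorname{Op}_h(b)u_j,u_j\rangle\to\int_{T^*\widetilde M\cap\{p\in I\}}b\,dx\,d\xi .$$
*Suppose that, for almost every $E\in I$, the reduced flow is ergodic on $\{p=E\}$ and $b$ has mean zero there. Then*
$$\frac{h^d}{D_\chi}\sum_j|\langle\operatorname{Op}_h(b)u_j,u_j\rangle|^2\to0 .$$

*Proof.* Consider the functionals $a\mapsto(2\pi h)^dD_\chi^{-1}\operatorname{tr}(T_\chi\operatorname{Op}_h(a))$ on $C_c^\infty(T^*M)$. By Theorem 1.1, only $O(D_\chi h^{-d})$ states in $L^2_\chi(M)$ have bounded energy. So these functionals are bounded, and lower-order terms of the calculus contribute $O(h)$. By Gårding's inequality, every subsequential limit is a $G$-invariant positive Radon measure $m$.

The Casimir operator times $h^2$ has principal symbol $|\mathbb J|^2$, and it equals $h^2|\chi|^2$ on $L^2_\chi(M)$. Hence $m$ is carried by $\mathbb J^{-1}(0)$.

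For invariant real $\varphi$, the unitary operator $e^{i\varphi/h}$ commutes with $T_\chi$. So $m$ is invariant under $\xi\mapsto\xi+d\varphi$. Over $\widetilde M$ it is therefore Lebesgue measure in the fibres times a measure on the base.

Theorem 1.1 and (5.1) give
$$\int\phi\,\psi(p)\,dm=\int_{T^*\widetilde M}\phi\,\psi(p)\,dx\,d\xi$$
for all invariant $\phi$ and all $\psi\in C_c^\infty(\mathbb R)$. Thus $m$ has no mass over $\Sigma_1$, and $m=dx\,d\xi$. The level sets of $p$ are $m$-null, and the first assertion follows.

For the second, let $b_t$ be the average of $b$ along the flow over the time interval $[0,t]$. By Egorov's theorem, Cauchy–Schwarz and the first assertion, the upper limit is at most $C\int_{p\in I}|b_t|^2dm$. This tends to zero as $t\to\infty$, by the ergodic theorem. ∎

## Appendix A

*Proof of Lemma 2.2.* We use induction on $\dim M$. We allow all compact groups, all closed manifolds with connected orbit space, and $d=0$. We prove (c), the covering statement in (b), and the following form of (a).

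(a′) *For $1\le j\le d+1$ and $y\notin\Sigma_j$, there is a submersion $\Theta:B(y,cr_j(y))\to\mathbb R^{d+1-j}$ at scale $r_j(y)$ that is constant on orbits, and separates them if $j=1$.*

These statements are unaffected, up to constants, by a change of metric within a compact set. By compactness we may work near a given point $y_0$. Put $K=G_{y_0}$, and write $N_{y_0}=N_0\oplus N_1$, where $N_0$ is the fixed subspace of $K$.

By the slice theorem, a neighbourhood of $y_0$ has coordinates $(z,n_0,n_1)\in\mathbb R^a\times N_0\times N_1$ with the following property. Two points lie on the same orbit exactly when their $n_0$ agree and their $n_1$ lie on the same $K$-orbit.

If $N_1\ne0$, its unit sphere $S$ is a closed $K$-manifold of lower dimension, and $\dim S/K=j(y_0)-1$. At $y=(z,n_0,\varrho u)$ with $\varrho>0$ and $u\in S$, we have $j(y)=j^S(u)<j(y_0)$. Here the superscript refers to the action on $S$.

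*Proof of (a′).* If $j(y_0)<j$, then $\dim N_0\ge d+1-j$, and we take that many coordinates of $n_0$ as $\Theta$. For $j=1$ this means $N_1=0$, and $\Theta$ separates orbits.

If $j(y_0)\ge j$, then $r_j(y)\asymp\varrho\,r_j^S(u)$. Let $\Theta^S$ be the map given by the induction hypothesis at $u$, and set
$$\Theta(z',n_0',\varrho'u')=\big(n_0',\ \varrho',\ \varrho\,\Theta^S(u')\big).$$
This map has $d+1-j$ components. By homogeneity it is a submersion at scale $\varrho\,r_j^S(u)$. It is constant on orbits, and it separates them if $\Theta^S$ does.

*Proof of (c).* The statement is clear if $N_1=0$. Otherwise we may assume $z=0$. Split $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Then $|\xi(y)|\asymp|\xi_{\mathfrak p}|+\varrho\,|\xi_{\mathfrak k}(u)|$. The induction hypothesis and $r_1(y)\asymp\varrho\,r_1^S(u)$ give the claim.

*Proof of (b).* If $j(y_0)<j$, then $\Sigma_j$ does not meet the neighbourhood. Otherwise $\Sigma_j/G$ is locally the union of a piece of $N_0$, which has dimension at most $d-j$, and a Lipschitz image of a bounded part of $N_0\times[0,1]\times\Sigma_j^S/K$. By induction, the latter is covered by
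$$C\,t^{-\dim N_0}\cdot t^{-1}\cdot t^{\,j-j(y_0)+1}=Ct^{j-d}$$
balls of radius $t$.

Finally, every orbit within distance $t$ of a principal point $y$ is met by a geodesic of length at most $t$ from $y$, normal to $Gy$. So the ball of radius $t$ about $Gy$ in $M/G$ is a uniformly Lipschitz image of a $d$-dimensional Euclidean ball of radius $t$. Principal points are dense, so every ball of radius $t$ in $M/G$ has volume at most $Ct^d$. Combined with the covering bound, this gives $\operatorname{vol}\{r_j\le t\}\le Ct^j$. ∎
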